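# EXACTLY DISTRIBUTION-FREE TESTS WITH NUISANCE REGRESSORS: A SHARP THRESHOLD AND ASYMPTOTIC EFFICIENCY

Claude

*Autonomous unpublished manuscript*

Rank and sign-and-rank tests combine exact distribution-freeness with asymptotic efficiency, provided that the null hypothesis determines the residuals. We ask whether this combination survives in a linear model with $n$ observations and $p$ nuisance slopes. The answer changes abruptly at $p=n/2$. If $2p\ge n-1$, then for almost every design the only invariant distribution-free test is the trivial one. If $p/n$ stays bounded away from $1/2$ from below, exactness costs nothing asymptotically: there are tests with size exactly $\alpha$, for every design and all exchangeable errors, which are asymptotically equivalent to Student's test for all but a vanishing proportion of designs. For deterministic designs with fewer regressors ($p=o(\sqrt n)$ in the balanced case), we also construct an aligned rank test that is exactly distribution-free and is efficient at every density with finite Fisher information.

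## 1. Introduction.

Tests based on ranks, on signed ranks, or on signs and ranks owe their standing to two properties. Their size is exactly the nominal one, whatever the density of the noise, and with well-chosen scores they are asymptotically efficient. Hallin and Werker [8] traced this combination to group invariance. Hallin, Vermandele and Werker [7] supplied the asymptotic theory needed under median restrictions, and Hallin, Werker and Zhou [9] have recently recast the subject in terms of ancillarity. In all these results, exactness requires a null hypothesis under which the residuals can be computed.

Most hypotheses met in practice leave some regression coefficients unspecified. The traditional remedy is to estimate them and to use the *aligned* ranks of the estimated residuals [10, 13]. Efficiency is then preserved, but distribution-freeness becomes merely asymptotic, except in special layouts such as block designs.

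Finite-sample guarantees for general designs are recent. The cyclic permutation test of Lei and Bickel [15] is exact when $1/\alpha$ is an integer and $n/p\ge1/\alpha-1$, which means 19 observations per regressor at the 5% level. The residual permutation test of Wen, Wang and Wang [17] applies when $p<n/2$ and has size at most $\alpha$. The test of Guan [4] has size at most $2\alpha$. This leaves two questions. How many nuisance parameters are compatible with exact distribution-freeness? And how much power must be given up to obtain it?

This paper gives a sharp answer to the first question and, for typical designs, answers the second. For almost every design, a nontrivial invariant distribution-free test exists if and only if $2p\le n-2$. Beyond this threshold, no equivariant alignment, choice of scores or randomization can help. Below it, for $p\le\kappa n$ with any $\kappa<1/2$ and at any level $\alpha$, an exact test attains the asymptotic power of Student's test. That power is optimal under Gaussian errors, even if they are known to be Gaussian. The attainable efficiency thus drops from one to zero at $p/n=1/2$. To our knowledge, neither the impossibility nor the absence of loss was known.

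Exactness is usually obtained by averaging over a group of permutations, which consumes $p$ dimensions for each group element. We use instead a very large number of *pairs* of linear statistics, each pair consuming only $2p$ dimensions. The pairs are found by matching ranks.

Section 2 fixes the model. Section 3 proves the impossibility result, and Section 4 the absence of loss below the threshold. Section 5 turns to the classical setting of few regressors, where exactness can be combined with efficiency at all densities simultaneously. Section 6 states what is left open.

## 2. White noise, nuisance regressors and invariance.

2.1. *The model.* We observe

$$Y=\mu\mathbf 1+X\beta+\theta c+\varepsilon\in\mathbb R^n,\tag{2.1}$$

where $X$ is $n\times p$ and $(\mathbf 1,X,c)$ has full column rank. The $\varepsilon_i$ are i.i.d. with an unspecified nonvanishing density $f$. The null hypothesis is $\theta=0$, with $\mu$ and $\beta$ unspecified. Since $\mu$ is free, a zero-median restriction on $f$, as in [7], leaves the null family unchanged.

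Write $P_E$ for the orthogonal projection onto a subspace $E$, and $E'\ominus E$ for the orthogonal complement of $E$ in $E'$. Put

$$H:=\mathbf 1^\perp,\qquad V:=\{v\in H:X^\top v=0\},\qquad L:=H\ominus V,\qquad m:=\dim V=n-1-p.$$

With $\tilde c:=P_Vc/\|P_Vc\|$, define

$$T(y):=\langle\tilde c,y\rangle,\qquad r(y):=\|P_Vy\|/\sqrt m .$$

Fix $\alpha\in(0,1)$. Student's two-sided test $\phi_{\rm St}$ rejects when $|T|/r$ exceeds a constant. As $m\to\infty$, this constant tends to the upper $\alpha/2$ normal quantile $z$. The letter $N$ always denotes a standard normal variable, and permutations are identified with permutation matrices.

2.2. *Distribution-free tests.* A test $\phi:\mathbb R^n\to[0,1]$ is *distribution-free* if $\mathrm E\phi(Y)=\alpha$ under $\theta=0$, for all $\mu$, $\beta$ and $f$. We call it *exact* if the same holds for every exchangeable distribution of $\varepsilon$. The negative result concerns the weaker property and the constructions have the stronger one.

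A test is *invariant* if it depends on $Y$ only through $P_VY$. Every test based on the residuals of a regression-equivariant estimator of $(\mu,\beta)$ is invariant.

2.3. *A simple example.* For a permutation $\pi$, let $W_\pi:=V\cap\pi^{-1}V$. This space has dimension at least $n-1-2p$; it also underlies [4] and [17]. If $\xi\in W_\pi$, then under the null hypothesis $\langle\xi,Y\rangle=\langle\xi,\varepsilon\rangle$ and $\langle\pi\xi,Y\rangle=\langle\xi,\pi^{-1}\varepsilon\rangle$. Hence, for exchangeable $\varepsilon$ and bounded measurable $g$,

$$\mathrm E\big[g(\langle\xi,Y\rangle)-g(\langle\pi\xi,Y\rangle)\big]=0.\tag{2.6}$$

The tests of Section 4 are superpositions of such differences.

2.4. *Gaussian designs.* We speak of a *Gaussian design* when the rows of $(X,c)$ are i.i.d. nondegenerate Gaussian vectors, with arbitrary mean and covariance. Then $V$ is a uniformly distributed $m$-dimensional subspace of $H$ and, given $V$, the vector $\tilde c$ is uniform on its unit sphere. Write $\mathcal D:=(V,\tilde c)$.

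This randomness only gives a meaning to "most designs." Sizes and powers are always computed with the design held fixed.

## 3. The threshold for distribution-freeness.

PROPOSITION 3.1.

(i) (Existence) *If $2p\le n-2$, every design admits an invariant exact test that is not almost everywhere constant.*

(ii) (Nonexistence) *If $2p\ge n-1$, the following holds for Lebesgue-almost every $X$. Every invariant distribution-free test equals $\alpha$ almost everywhere. Every distribution-free test, invariant or not, satisfies $\inf_{\mu,\beta}\mathrm E\phi(Y)\le\alpha$ for all $\theta$ and $f$.*

Note that unbiased tests are distribution-free, since power is continuous in $\theta$. Part (ii) therefore applies to them too. It also shows that, beyond the threshold, an invariant statistic whose null distribution does not depend on $f$ must be constant. This covers all aligned rank statistics with equivariant alignment.

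PROOF. (i) Let $\pi$ be an $n$-cycle and take $0\ne\xi\in W_\pi$. As $\pi$ fixes no nonzero vector of $H$, we have $\pi\xi\ne\xi$. By (2.6), the test

$$\alpha+\min(\alpha,1-\alpha)\big\{I[\langle\xi,Y\rangle>0]-I[\langle\pi\xi,Y\rangle>0]\big\}$$

has the required properties.

(ii) We first show that, for almost every $X$ and every $\pi$,

$$v\in V\ \text{ and }\ \pi v\in V\quad\Longrightarrow\quad\pi v=v.\tag{3.1}$$

Consider the pairs $(v,X)$ in which $v$ is a unit vector of $H$, the vectors $v$ and $\pi v$ are linearly independent, and $X^\top v=X^\top\pi v=0$. They form a manifold of dimension $(n-2)+np-2p<np$, so the corresponding matrices $X$ form a null set. The only other violation of (3.1) is $\pi v=-v$. That eigenspace has dimension at most $\lfloor n/2\rfloor\le p$, so the pairs concerned form a manifold of dimension at most $(p-1)+np-p<np$. This proves (3.1).

Let $\phi$ be invariant and distribution-free, and put $D:=\phi-\alpha$. The order statistic is boundedly complete for i.i.d. samples ([14], Section 4.3; nonvanishing densities are $L^1$-dense among all densities). Therefore $\sum_\pi D\circ\pi=0$ almost everywhere. Let $\Lambda$ be the Fourier transform of $D$, as a tempered distribution. Invariance gives $\operatorname{supp}\Lambda\subseteq V$, and

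$$\sum_\pi\Lambda\circ\pi=0.\tag{3.2}$$

Suppose that $\Lambda\neq0$, and choose $\xi\in\operatorname{supp}\Lambda$ with the largest possible number of distinct coordinates. Let $\mathcal G$ be the group of permutations fixing $\xi$, and $F$ the subspace fixed by $\mathcal G$. A small enough open ball $B$ centered at $\xi$ has two properties:

- $\operatorname{supp}\Lambda\cap B\subseteq F$, because a point of $B\setminus F$ has more distinct coordinates than $\xi$;
- $\pi B\cap V=\varnothing$ for $\pi\notin\mathcal G$, by (3.1).

Let $\chi$ be smooth, compactly supported in $B$, radial about $\xi$, and nonzero at $\xi$. Multiplying (3.2) by $\chi$ gives $\sum_{\pi\in\mathcal G}(\chi\Lambda)\circ\pi=0$.

Now $\chi\Lambda$ is the Fourier transform of a bounded smooth function $D_1$. It has finite order and is supported in $F$, so $D_1$ is a polynomial along every line orthogonal to $F$. Being bounded, $D_1$ is constant along such lines. Since $\pi y-y\perp F$ for $\pi\in\mathcal G$, the function $D_1$ is $\mathcal G$-invariant. Thus $|\mathcal G|\chi\Lambda=0$, which contradicts $\xi\in\operatorname{supp}\Lambda$. Hence $D=0$ almost everywhere.

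For an arbitrary distribution-free $\phi$, we use the Hunt–Stein argument. Average $\phi(\cdot+\mu\mathbf 1+X\beta)$ over $\|(\mu,\beta)\|\le k$. Any weak-* limit point as $k\to\infty$ is distribution-free and invariant, hence equals $\alpha$. The averaged power at $(\theta,f)$ therefore tends to $\alpha$. □

## 4. Efficiency below the threshold.

Throughout this section, $1\le p\le\kappa n$ for a fixed $\kappa<1/2$, and the design is Gaussian. Stochastic orders refer to the joint law of the design and of the auxiliary variables introduced below. The increasing rearrangement of a vector $v$ is $v^\uparrow$. Recall that $v\mapsto v^\uparrow$ is a contraction in the Euclidean and supremum norms. We write $v\approx w$ when $\|v-w\|=o_{\rm P}(1)$.

4.1. *Three preliminary lemmas.*

LEMMA 4.1. *Let $Z$ and $G$ be independent standard Gaussian vectors in $\mathbb R^n$.*

(i) *There is a nonrandom vector $q$ such that $\mathrm E\|Z^\uparrow-q\|^2=O(\log\log n)$.*

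(ii) *With $\nu_n:=n^{-1/2}\log n$, we have $\sup_{0\le\nu\le\nu_n}\|(Z+\nu G)^\uparrow-Z^\uparrow\|=o_{\rm P}(1)$.*

PROOF. Part (i) follows from Corollary 6.14 of [2], by which the expected squared 2-Wasserstein distance between the empirical measure of $Z$ and $\mathcal N(0,1)$ is $O(n^{-1}\log\log n)$. Take for $q_i$ the average of $\Phi^{-1}$ over $((i-1)/n,i/n)$.

For (ii), put $\Delta_\nu:=(Z+\nu G)^\uparrow-Z^\uparrow$ and $I_i(x):=I[Z_i+\nu G_i\le x]-I[Z_i\le x]$. Then $\|\Delta_\nu\|_1=\int|\sum_iI_i(x)|\,dx$. For $\nu\le1/2$,

$$\int|\mathrm EI_1(x)|\,dx\le C\nu^2,\qquad \mathrm EI_1^2(x)\le\mathrm P[|Z_1-x|\le\nu|G_1|]\le C\nu e^{-x^2/4}.$$

Hence $\mathrm E\|\Delta_\nu\|_1\le C(n\nu^2+\sqrt{n\nu})\le Cn^{1/4}\log n$ for $\nu\le\nu_n$.

On a grid of mesh $n^{-5/8}$ in $[0,\nu_n]$, the maximum of $\|\Delta_\nu\|_1$ is thus $O_{\rm P}(n^{3/8}\log^2n)$. Since $\|\Delta_\nu\|_\infty\le\nu_n\|G\|_\infty$, the maximum of $\|\Delta_\nu\|^2$ on the grid is $O_{\rm P}(n^{-1/8}\log^4n)$. Between grid points, $\Delta_\nu$ moves by at most $n^{-5/8}\|G\|=o_{\rm P}(1)$. □

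The next lemma allows us to treat a few random directions in $V$ as independent directions in $H$.

LEMMA 4.2. *Fix a subspace $F\subset H$ of dimension $k\le3$. Let $V$ be uniform among the $m$-dimensional subspaces of $H$ containing $F$, and let $u'$ be uniform on the unit sphere of $V$. Then the law of $u'$ has a density with respect to the uniform law on the unit sphere of $H$, and the $L^2$ norm of this density is bounded by a constant depending only on $\kappa$.*

PROOF. Both laws are invariant under orthogonal transformations of $F$ and of $H\ominus F$. The variable $B:=\|P_Fu'\|^2$ is Beta$(k/2,(m-k)/2)$ under the first and Beta$(k/2,(n-1-k)/2)$ under the second. The density is therefore $C_n(1-B)^{-p/2}$, and $C_n\le1$ because it integrates to one. Under the uniform law, $\mathrm E(1-B)^{-p}$ is a ratio of beta functions of order $(1-2\kappa)^{-k/2}$ at most. □

The third lemma says that $L$ and $\pi^{-1}L$ meet at an angle bounded away from zero. The proof is the usual net argument for rectangular random matrices, as in [16].

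LEMMA 4.3. *Let $\pi$ have at most $\sqrt n$ cycles. Let $E\subset H$ be four-dimensional, and let $x\in E$ be a unit vector with $|\langle x,\pi x\rangle|\le1/2$. Let $L=\operatorname{span}(x)\oplus L_1$, where $L_1$ is a uniform $(p-1)$-dimensional subspace of $H\ominus E$. There is $\eta=\eta(\kappa)>0$ such that, with probability tending to one uniformly in $(\pi,E,x)$,*

$$\|l+\pi^{-1}l'\|\ge\eta\|l'\|\qquad\text{for all }l,l'\in L.\tag{4.1}$$

PROOF. Represent $L_1$ as the range of $Q\Gamma$, where $Q:=P_{H\ominus E}$ and $\Gamma$ is $n\times(p-1)$ with i.i.d. $\mathcal N(0,1/n)$ entries. With probability tending to one, $\|\Gamma\|\le3$. On that event, the linear map

$$A(t,t',v,v'):=tx+Q\Gamma v+\pi^{-1}(t'x+Q\Gamma v')$$

on $\mathbb R^{2p}$ has norm at most 5. Fix a unit vector $\mathbf w=(t,t',v,v')$. If $\|(v,v')\|\le1/20$, the assumption on $x$ gives $\|A\mathbf w\|\ge0.99/\sqrt2-3\sqrt2/20>0.4$.

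Suppose instead that $\|(v,v')\|>1/20$. If $y$ and $\pi y$ both lie in $H\ominus E$, which imposes at most ten linear constraints, then

$$\operatorname{Var}\langle y,A\mathbf w\rangle=\frac{(\|v\|^2+\|v'\|^2)\|y\|^2+2\langle v,v'\rangle\langle y,\pi y\rangle}{n}\ge\frac{\|y\|^2-|\langle y,\pi y\rangle|}{400n}.$$

A cycle of length $\ell$ contributes the eigenvalues $\cos(2\pi j/\ell)$, $j=1,\ldots,\ell$, to the symmetric part of the permutation matrix. At most $\ell\arccos(1-\delta)+2$ of these exceed $1-\delta$ in absolute value. Fix $\kappa'\in(2\kappa,1)$. For small $\delta$ and large $n$, there is consequently a subspace of dimension $\lceil\kappa'n\rceil$ on which the Gaussian vector $A\mathbf w$ has covariance at least $\delta/(400n)$ times the identity. Bounding the density of its projection yields

$$\mathrm P[\|A\mathbf w\|\le2\epsilon]\le(C\epsilon)^{\kappa'n}$$

for small $\epsilon$, with $C=C(\kappa)$.

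The unit sphere of $\mathbb R^{2p}$ has an $\epsilon/5$-net with at most $(15/\epsilon)^{2\kappa n}$ points. Since $\kappa'>2\kappa$, a union bound shows that, for a small fixed $\epsilon$, we have $\|A\mathbf w\|\ge\epsilon$ on the whole sphere with probability tending to one. Finally, $\|t'x+Q\Gamma v'\|\le4\|\mathbf w\|$, so (4.1) holds with $\eta=\epsilon/4$. □

4.2. *Rearrangements within the residual space.* The key step is to construct a vector of $V$ that is correlated with $\tilde c$ and has a permutation which also lies in $V$ but behaves like pure noise. For $a\in(0,1)$, $s:=\sqrt{1-a^2}$ and $g\in C_0(\mathbb R)$, put

$$\Psi_{a,g}(T,r):=\mathrm Eg(aT+srN)-\mathrm Eg(rN).$$

LEMMA 4.4. *Fix $a\in(0,1)$. For each design, one can construct from auxiliary random variables a permutation $\pi$ and a vector $\xi\in W_\pi$ such that, for every $g\in C_0(\mathbb R)$, the function*

$$D_{a,g}(y):=\mathrm E\big[g(\langle\xi,y\rangle)-g(\langle\pi\xi,y\rangle)\,\big|\,\mathcal D\big]$$

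*satisfies*

$$\sup_{y\in\mathbb R^n}\big|D_{a,g}(y)-\Psi_{a,g}(T(y),r(y))\big|=o_{\rm P}(1).\tag{4.2}$$

Observe that, by (2.6), $D_{a,g}(Y)$ has null mean exactly zero for every design and every $n$. The uniformity in $y$ is what will let us turn such functions into tests with values in $[0,1]$.

PROOF. Whenever a step below is undefined, put $\xi:=0$.

*Step 1: a first matching.* Given $\mathcal D$, let $\gamma$ and $\gamma'$ be independent standard Gaussian vectors of $V$, and set

$$u:=\frac{a\tilde c+s\gamma/\sqrt m}{\|a\tilde c+s\gamma/\sqrt m\|},\qquad u':=\frac{\gamma'}{\|\gamma'\|}.$$

Given $V$ alone, $u$ and $u'$ are independent and uniform on its unit sphere. Let $\zeta$ be the rearrangement of $\sqrt n\,u$ that has the same ranks as $u'$, and put

$$M:=\zeta-\sqrt n\,u'\in H.$$

Each of $\sqrt n\,u$ and $\sqrt n\,u'$ is distributed as $\sqrt n\,P_HZ/\|P_HZ\|$, which is within distance $O_{\rm P}(1)$ of $Z$. By Lemma 4.1(i),

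$$\mathrm P[\|M\|^2\le\log n]\to1.\tag{4.3}$$

We shall repeatedly use the following fact: for $v,w\in H$ and a uniform random permutation $\tau$,

$$\mathrm E\langle v,\tau w\rangle^2=\|v\|^2\|w\|^2/(n-1).\tag{4.4}$$

*Step 2: the mismatch $M$ has no preferred direction.* Let $\bar M:=M\,I[\|M\|^2\le\log n]$ and $\Sigma:=\mathrm E[\bar M\bar M^\top|\mathcal D]$. Take two copies $(u_j,u_j',\bar M_j)$, $j=1,2$, independent given $\mathcal D$. Then $\mathrm E\|\Sigma\|_F^2=\mathrm E\langle\bar M_1,\bar M_2\rangle^2$, where $\|\cdot\|_F$ is the Frobenius norm.

Condition on $(u_1,u_1',u_2)$. By orthogonal invariance, $V$ is then uniform among the subspaces containing these three vectors, so Lemma 4.2 applies to $u_2'$. If $u_2'$ were uniform on the sphere of $H$, its ranks would be uniform and independent of its order statistic. The vector $\bar M_2$ would then be uniformly permuted, and (4.4) would give

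$$\mathrm E\langle\bar M_1,\bar M_2\rangle^4\le(\log n)^4/(n-1).$$

By Lemma 4.2 and the Cauchy–Schwarz inequality, the true expectation satisfies $\mathrm E\|\Sigma\|_F^2=O(n^{-1/2}\log^2n)$. Together with (4.3), this gives, for every $\epsilon>0$,

$$\sup_{\|y\|=1}\mathrm P\big[|\langle M,y\rangle|>\epsilon\,\big|\,\mathcal D\big]=o_{\rm P}(1).\tag{4.5}$$

*Step 3: a second matching.* Let $F:=\operatorname{span}(u,u')$, $M_\perp:=M-P_FM$ and $e:=M_\perp/\|M_\perp\|$. Given $(u,u')$, the space $V$ is uniform among those containing $F$. Consequently

$$P_Ve=be+\sqrt{b(1-b)}\,\omega,$$

where $b$ is Beta$((m-2)/2,p/2)$, and $\omega$ is independent of $b$ and uniform on the unit sphere of $H\ominus\operatorname{span}(u,u',e)$. In particular, $\mathrm P[b\ge1/3]\to1$.

Give $\omega$ an independent chi-distributed length, and add an independent standard Gaussian vector of $\operatorname{span}(\mathbf 1,u,u',e)$. This produces a standard Gaussian vector $G$ of $\mathbb R^n$, independent of $(u,u',b)$, such that $\|\omega-G/\sqrt n\|=O_{\rm P}(n^{-1/2})$. Define

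$$\zeta_1:=\sqrt n\,u'+b^{-1}P_VM_\perp\in V,\qquad\nu:=\sqrt{\frac{1-b}{b}}\,\frac{\|M\|}{\sqrt n}.$$

Let $\pi$ be the permutation for which $\pi u$ has the same ranks as $\zeta+\nu G$.

In the rest of this step and in Step 4, we only prove that certain events have probability tending to one. By Lemma 4.2 with $k=1$, we may do so assuming that $u$ and $u'$ are *independent* and uniform on the sphere of $H$, the conditional law of $(V,G)$ given $(u,u')$ being unchanged. The rank vector of $u$ is then uniform and independent of $(u^\uparrow,u',b,G)$, and these variables determine $M$, $\zeta$ and $\nu$.

By (4.4), $\langle M,u\rangle=O_{\rm P}(\|M\|/\sqrt n)$. Since $\|\zeta\|^2=n$, we also have $\langle M,u'\rangle=-\|M\|^2/(2\sqrt n)$. As $\langle u,u'\rangle=o_{\rm P}(1)$, it follows that

$$\|P_FM\|=O_{\rm P}\big(\|M\|\sqrt{(\log n)/n}\,\big).\tag{4.13}$$

Therefore

$$\zeta_1=\sqrt n\,u'+M_\perp+\sqrt{(1-b)/b}\;\|M_\perp\|\,\omega\approx\zeta+\nu G.$$

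Up to a permutation independent of $G$, the vector $\zeta$ is a Gaussian sample, recentered and multiplied by a factor tending to one. Moreover $\nu=o_{\rm P}(\nu_n)$. Lemma 4.1(ii) thus gives $(\zeta+\nu G)^\uparrow\approx\zeta^\uparrow=\sqrt n\,u^\uparrow$. By the definition of $\pi$,

$$\sqrt n\,\pi u\approx\zeta+\nu G\approx\zeta_1\in V.\tag{4.14}$$

*Step 4: an exact rearrangement.* The permutation $\pi$ is uniform and independent of $(M,b,G)$. In particular, it has $O_{\rm P}(\log n)$ cycles. The unit vector

$$x:=P_Le/\|P_Le\|=\sqrt{1-b}\,e-\sqrt b\,\omega$$

satisfies $x\approx\sqrt{1-b}\,M/\|M\|-\sqrt b\,P_HG/\sqrt n$, by (4.13). The right-hand side is independent of $\pi$, so (4.4) gives $\langle x,\pi x\rangle=o_{\rm P}(1)$.

Condition now on $(u,u',b,G)$, which fixes $\pi$, $x$ and $E:=\operatorname{span}(u,u',e,\omega)$. By orthogonal invariance, $L$ is the direct sum of $\operatorname{span}(x)$ and a uniform $(p-1)$-dimensional subspace of $H\ominus E$. Lemma 4.3 shows that (4.1) holds with probability tending to one.

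Define $\xi:=P_{W_\pi}u$, and note that $H\ominus W_\pi=L+\pi^{-1}L$. Both $u$ and $\zeta_1$ are orthogonal to $L$. Hence, for $l,l'\in L$,

$$\sqrt n\,\langle u,l+\pi^{-1}l'\rangle=\langle\sqrt n\,\pi u-\zeta_1,l'\rangle\le\eta^{-1}\|\sqrt n\,\pi u-\zeta_1\|\,\|l+\pi^{-1}l'\|.$$

With (4.14), this gives

$$\sqrt n\,\xi\approx\sqrt n\,u,\qquad\sqrt n\,\pi\xi\approx\zeta_1.\tag{4.15}$$

*Step 5: conclusion.* It suffices to consider $0\ne y\in V$. For such $y$,

$$\langle\zeta_1,y\rangle=\sqrt n\,\langle u',y\rangle+b^{-1}\langle M-P_FM,y\rangle .$$

By (4.5), (4.13) and (4.15),

$$\langle\xi,y\rangle=\langle u,y\rangle+r(y)o_{\rm P}(1),\qquad\langle\pi\xi,y\rangle=\langle u',y\rangle+r(y)o_{\rm P}(1).$$

Here and below, the remainders are uniform in $y$ in the conditional sense of (4.5).

Given $\mathcal D$, the variable $N:=\langle\gamma,y\rangle/\|y\|$ is standard normal, and $\langle u,y\rangle=(aT+srN)(1+o_{\rm P}(1))$. Moreover, $\mathrm P[|aT+srN|\le\delta r]\le\delta/s$ for all $T$ and $r>0$. The additive remainder is thus also a small relative error:

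$$\langle\xi,y\rangle=(aT+srN)(1+o_{\rm P}(1)).$$

In the same way, $\langle\pi\xi,y\rangle=rN'(1+o_{\rm P}(1))$ with $N':=\langle\gamma',y\rangle/\|y\|$. Since $g\in C_0(\mathbb R)$, we have $\sup_t|g(t(1+\delta))-g(t)|\to0$ as $\delta\to0$. This proves (4.2). □

4.3. *Asymptotic representation and asymptotic power.* Each $\Psi_{a,g}$ is a blurred function of $T$. The following lemma undoes the blurring.

Let $\Omega:=(\mathbb R\cup\{\infty\})\times[0,\infty)$, where the first factor is the one-point compactification of $\mathbb R$. Setting $\Psi_{a,g}(\infty,r):=-\mathrm Eg(rN)$ makes $\Psi_{a,g}$ an element of $C_0(\Omega)$.

LEMMA 4.5. *Every $h\in C_0(\Omega)$ such that $\mathrm Eh(rN,r)=0$ for all $r\ge0$ is a uniform limit of linear combinations of the functions $\Psi_{a,g}$.*

PROOF. By the Hahn–Banach and Riesz theorems, it suffices to show that a finite signed measure $\lambda$ on $\Omega$ that annihilates every $\Psi_{a,g}$ also annihilates $h$. Let $\lambda_0$ be the restriction of $\lambda$ to $\{T\ne\infty\}$, and let $\lambda_1$ be the $r$-marginal of $\lambda$.

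Let $g(\cdot)$ tend boundedly to $e^{iw\cdot}$, and put $t:=wa$ and $v:=w^2s^2$. We obtain

$$\int e^{itT-vr^2/2}\,d\lambda_0=\int e^{-t^2r^2/2}e^{-vr^2/2}\,d\lambda_1$$

for all $t\ne0$ and $v>0$, and by continuity for $t=0$. By uniqueness of Fourier–Laplace transforms, $\lambda_0$ is the mixture over $\lambda_1(dr)$ of the laws of $(rN,r)$. In particular, its $r$-marginal is $\lambda_1$, so $\lambda$ vanishes on $\{T=\infty\}$. Thus $\int h\,d\lambda=\int\mathrm Eh(rN,r)\,d\lambda_1=0$. □

The main result of the paper is the following.

PROPOSITION 4.1. *Let $\alpha\in(0,1)$, $\kappa<1/2$ and $1\le p\le\kappa n$. There are invariant tests $\phi^{(n)}$, one for each design, and constants $A_n\to\infty$, with the following properties.*

(i) (Exactness) *For every $n$ and every design, $\phi^{(n)}$ has size exactly $\alpha$ under all exchangeable errors.*

(ii) (Asymptotic representation) *Under Gaussian designs,*

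$$\sup\big|\phi^{(n)}(y)-I[|T(y)|>z\,r(y)]\big|=o_{\rm P}(1),$$

*the supremum being over all $y$ such that $1/A_n\le r(y)\le A_n$ and $\big||T(y)|/r(y)-z\big|\ge1/A_n$.*

(iii) (Asymptotic power) *Let the design be Gaussian, and let the errors be i.i.d., independent of the design, with a fixed distribution of variance $\sigma^2\in(0,\infty)$. Let $\theta=\tau_n/\|P_Vc\|$, where $\tau_n=O(\sqrt n)$ is nonrandom. Then*

$$\mathrm E\big[\,|\phi^{(n)}(Y)-\phi_{\rm St}(Y)|\ \big|\ X,c\,\big]=o_{\rm P}(1).$$

*In particular, if $\tau_n\to\tau$, the power of $\phi^{(n)}$ converges in probability to $\mathrm P[|N+\tau/\sigma|>z]$.*

Note that Student's test is uniformly most powerful unbiased in the Gaussian linear model. By (iii), extending its exact size from Gaussian to all exchangeable errors costs nothing asymptotically. For the same class of designs, Proposition 3.1 shows that the extension destroys all power once $2p\ge n-1$.

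PROOF OF PROPOSITION 4.1. Fix a large integer $A$. Choose a continuous $\chi:(0,\infty)\to[0,1]$ with compact support and equal to one on $[1/A,A]$. Choose a continuous $q:\mathbb R\to[0,1]$ such that $\mathrm Eq(N)=\alpha$, and such that $q(t)=I[|t|>z]$ whenever $\big||t|-z\big|\ge1/A$. The function

$$h(T,r):=\chi(r)\{q(T/r)-\alpha\}$$

takes values in $[-\alpha,1-\alpha]$ and satisfies the assumptions of Lemma 4.5.

Given $\epsilon>0$, some finite combination $\sum_jw_j\Psi_{a_j,g_j}$ is therefore within $\epsilon/2$ of $h$. Put

$$D:=\sum_jw_jD_{a_j,g_j},\qquad\phi_A:=\alpha+\lambda D,$$

where $\lambda$ is the largest number in $[0,1]$ for which $0\le\phi_A\le1$ everywhere. This number depends only on the design, so $\phi_A$ is exact by (2.6).

By Lemma 4.4, $\sup_y|D(y)-h(T(y),r(y))|\le\epsilon$ with probability tending to one. On that event, $\lambda\ge1-\epsilon/\min(\alpha,1-\alpha)$. If $\epsilon$ is small enough, $\phi_A$ is then within $1/A$ of $\alpha+h$, uniformly in $y$. Letting $A=A_n$ tend to infinity slowly enough proves (i) and (ii).

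For (iii), invariance lets us take $Y=\tau_n\tilde c+\varepsilon$. Given $\varepsilon$, the pair $(V,\tilde c)$ is uniform. Hence $\langle\tilde c,\varepsilon\rangle$ is asymptotically $\mathcal N(0,\sigma^2)$, and

$$T=\tau_n+\langle\tilde c,\varepsilon\rangle,\qquad r^2=\sigma^2+\tau_n^2/m+o_{\rm P}(1).$$

Along any subsequence on which $\tau_n$ converges in $[-\infty,\infty]$, the ratio $T/r$ either is asymptotically normal or diverges. So $Y$ belongs to the set in (ii) with probability tending to one, and $\phi_{\rm St}(Y)=I[|T|>zr]$ with probability tending to one. It follows that $\mathrm E|\phi^{(n)}-\phi_{\rm St}|\to0$, and Markov's inequality gives the conditional statement.

For the limiting power, note that $\max_i|\tilde c_i|=o_{\rm P}(1)$. The Lindeberg theorem thus applies conditionally on the design. □

## 5. Few nuisance regressors: exact aligned ranks.

With fewer regressors, one can match the best test for *each* error density, and not only Student's test. The design is now deterministic, and no moments are assumed. Let $h_n$ be the largest leverage of $(\mathbf 1,X)$, and suppose that

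$$\delta_n:=(p+1)\big(h_n+\|\tilde c\|_\infty\big)\to0.\tag{5.1}$$

For fixed $p$, this is Huber's leverage condition [12]. If $h_n=O((p+1)/n)$ and $\|\tilde c\|_\infty=O(n^{-1/2})$, it reduces to $p=o(\sqrt n)$.

5.1. *Definition.* Following Lei and Bickel [15], we enlarge the nuisance space until a cyclic group preserves it. We then align on the enlarged space, and let the group grow with $n$.

Put $K:=\max(1,\lfloor\delta_n^{-1/8}\rfloor)$. Let the columns of $Q$ form an orthonormal basis of $L$, and let $Q_+:=(Q,\tilde c)$. Among the permutations with $\lfloor n/K\rfloor$ cycles of length $K$ and all other points fixed, let $\varrho$ minimize

$$\sum_{j=1}^{K-1}\Big\{\|Q_+^\top\varrho^jQ_+\|_F^2+(p+1)\|Q_+^\top\varrho^j\tilde c\|^2\Big\}.\tag{5.2}$$

Let $U$ be the span of $\mathbf 1$ and $L,\varrho L,\ldots,\varrho^{K-1}L$. Its dimension $d$ is at most $K(p+1)$. With $\rho(t):=\sqrt{1+t^2}$, define the aligned residuals

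$$\hat Z:=Y-\hat u,\qquad\hat u:=\arg\min_{u\in U}\sum_i\rho(Y_i-u_i).$$

The scores are estimated from the order statistic of $\hat Z$, in the spirit of Hájek [5] and Bickel [1], using a penalized criterion of the type proposed by Cox [3]. Fix smooth compactly supported functions $\psi_1,\psi_2,\ldots$ whose span is dense in $C_0(\mathbb R)$. Scale them so that they and their first two derivatives are bounded by one. With $\psi:=(\psi_1,\ldots,\psi_K)^\top$, put

$$\hat w:=\Big(\frac1n\sum_i\psi(\hat Z_i)\psi(\hat Z_i)^\top+\frac{I_K}K\Big)^{-1}\frac1n\sum_i\dot\psi(\hat Z_i),\qquad\hat a(k):=\hat w^\top\psi(\hat Z^\uparrow_k).$$

Writing $\hat R_i$ for the rank of $\hat Z_i$, the aligned rank statistics are

$$S_j:=\sum_i(\varrho^j\tilde c)_i\,\hat a(\hat R_i),\qquad j=0,\ldots,K-1.$$

The test $\phi_{\rm R}^{(n)}$ rejects when $|S_0|$ is among the $\alpha K$ largest of the $|S_j|$, with the usual randomization on the boundary.

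5.2. *Asymptotic representation and efficiency.* For absolutely continuous $f$, write $\ell_f:=-f'/f$ and $\mathcal I_f:=\int\ell_f^2f$. Put $\Delta_f:=\sum_i\tilde c_i\ell_f(\varepsilon_i)$.

PROPOSITION 5.1.

(i) (Exactness) *The test $\phi^{(n)}_{\rm R}$ is exact for every design and every $n$.*

(ii) (Asymptotic representation) *Under (5.1) and the null hypothesis, for every $f$ with $\mathcal I_f<\infty$,*

$$S_0=\Delta_f+o_{\rm P}(1),\qquad\phi^{(n)}_{\rm R}=I[|\Delta_f|>z\mathcal I_f^{1/2}]+o_{\rm P}(1).$$

(iii) (Efficiency) *Under (5.1) and $\theta=\tau/\|P_Vc\|$, for every such $f$, the power of $\phi_{\rm R}^{(n)}$ tends to $\mathrm P[|N+\tau\mathcal I_f^{1/2}|>z]$.*

The limit in (iii) is the power envelope of asymptotically unbiased tests when $f$ is known.

PROOF. (i) Since $\varrho U=U$ and $\hat u$ is unique, we have $\hat Z(\varrho Y)=\varrho\hat Z(Y)$ and $\hat Z(Y+u)=\hat Z(Y)$ for $u\in U$. Under the null hypothesis, therefore, $S_j(Y)=S_0(\varrho^{-j}\varepsilon)$. Thus $\phi^{(n)}_{\rm R}$ is a randomization test for the group generated by $\varrho$, and has size exactly $\alpha$ ([14], Section 15.2).

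(ii) Write $\delta$ for $\delta_n$, and note that $(p+1)/\sqrt n\le\delta$.

*Geometry of $U$.* Let $v,w\in H$ be unit vectors, let $0<j<K$, and let $\varrho$ be uniform in its conjugacy class. We claim that

$$\mathrm E\langle v,\varrho^jw\rangle^2\le CK^2/n.$$

The fewer than $K$ fixed points of $\varrho^j$ contribute at most $K^2/n$. The remaining terms split into three classes, each made of disjoint index pairs. For distinct random indices, we have $\mathrm Ev_{i_1}^2w_{i_2}^2\le1/(n(n-1))$. By inclusion–exclusion and $\sum v_i=\sum w_i=0$, we also have $|\mathrm Ev_{i_1}w_{i_2}v_{i_3}w_{i_4}|\le C/n^4$. Each class thus contributes at most $C/n$, which proves the claim.

The minimum of (5.2) is consequently at most $CK^3\delta^2$. The Gram matrix of $(Q,\varrho Q,\ldots,\varrho^{K-1}Q)$ is then within $CK^2\delta=o(1)$ of the identity. For large $n$, this gives

$$\max_i(P_U)_{ii}\le3Kh_n,\qquad\sqrt d\,\|P_U\tilde c\|\le CK^2\delta,\qquad\max_{0<j<K}|\langle\tilde c,\varrho^j\tilde c\rangle|=o(1).\tag{5.3}$$

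*Alignment.* We may take $Y=\varepsilon$ and, after a shift, assume that $\mathrm E\dot\rho(\varepsilon_1)=0$. In orthonormal coordinates on $U$, the gradient of the criterion at zero is $O_{\rm P}(\sqrt d)$. The Hessian at zero has mean $\mathrm E\ddot\rho(\varepsilon_1)I_d$, with $\mathrm E\ddot\rho(\varepsilon_1)>0$. Its mean squared Frobenius deviation is at most $d\max_i(P_U)_{ii}\le3K^2\delta\to0$.

On any ball of radius $C\sqrt d$ in $U$, we have $\|u\|_\infty\to0$ uniformly. As $\ddot\rho$ is Lipschitz, the Hessian changes there by $o(1)$ in operator norm. Convexity now gives $\|\hat u\|=O_{\rm P}(\sqrt d)$.

*Linearization.* Let $\zeta_k$ be the vector with entries $\tilde c_i\{\dot\psi_k(\varepsilon_i)-\mathrm E\dot\psi_k(\varepsilon_1)\}$. Then $\mathrm E\|P_U\zeta_k\|^2\le d\|\tilde c\|_\infty^2$. Taylor's formula gives

$$\Big|\sum_i\tilde c_i\{\psi_k(\hat Z_i)-\psi_k(\varepsilon_i)\}\Big|\le\big(\|P_U\tilde c\|+\|P_U\zeta_k\|\big)\|\hat u\|+\|\tilde c\|_\infty\|\hat u\|^2.$$

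By (5.3), the vector of these $K$ differences has norm $O_{\rm P}(K^{5/2}\delta)$.

*Scores.* Let $w:=(\mathrm E\psi\psi^\top+I_K/K)^{-1}\mathrm E\dot\psi$. Since $\mathrm E\dot\psi=\mathrm E\psi\ell_f$, this vector minimizes

$$\mathrm E(w^\top\psi-\ell_f)^2+\|w\|^2/K.$$

The minimum tends to zero, by the density assumption. Hence $w^\top\psi\to\ell_f$ in $L^2(f)$ and $\|w\|=O(\sqrt K)$.

Each empirical moment in $\hat w$ differs from its population value by $O_{\rm P}(\sqrt{d/n})=O_{\rm P}(\sqrt K\delta)$. The population and empirical matrices both have inverses of norm at most $K$. Summing the entrywise errors in mean square gives $\|\hat w-w\|=O_{\rm P}(K^3\delta)$.

Since $\sum\tilde c_i=0$, we have $\|\sum_i\tilde c_i\psi(\varepsilon_i)\|=O_{\rm P}(\sqrt K)$. Altogether,

$$S_0=\sum_i\tilde c_i\,w^\top\psi(\varepsilon_i)+O_{\rm P}(K^{7/2}\delta)=\Delta_f+o_{\rm P}(1).$$

*Critical value.* By exchangeability, the remainders $S_j-\sum_i(\varrho^j\tilde c)_i\ell_f(\varepsilon_i)$ all have the same law. By (5.3) and the Lindeberg theorem, $S_j$ and $S_k$ are asymptotically independent $\mathcal N(0,\mathcal I_f)$ variables, uniformly in $j\ne k$. As $K\to\infty$, Hoeffding's second-moment argument [11] shows that the empirical law of the $S_j$ converges in probability to $\mathcal N(0,\mathcal I_f)$. The critical value therefore converges to $z\mathcal I_f^{1/2}$, which proves (ii).

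(iii) By invariance, we may take $Y=\tau\tilde c+\varepsilon$. Since $\|\tilde c\|_\infty\to0$ and $\mathcal I_f<\infty$, the log-likelihood ratio is $\tau\Delta_f-\tau^2\mathcal I_f/2+o_{\rm P}(1)$ under the null hypothesis [6]. The result follows from (ii) and Le Cam's third lemma. □

## 6. Final comments.

Proposition 4.1 is an existence theorem. The tests it produces are randomized, although the randomization vanishes asymptotically, and we have given neither a rate nor an efficient algorithm. Their exactness holds for all designs, but their efficiency has been proved only for uniformly typical ones. Proposition 3.1 concerns exact size, and does not exclude conservative tests beyond the threshold.

Two problems remain open. The first is whether, for $p$ proportional to $n$, an exact test can also be optimal at non-Gaussian densities. The second is the serial case. When the nuisance parameters are autoregressive coefficients, no fixed subspace plays the role of $V$, and we do not know whether nontrivial distribution-free tests exist.
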